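\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\CEs}{(\C,\E,\sfr)}
\newcommand{\mr}{\bullet}
\newcommand{\del}{\delta}
\newcommand{\Xd}{\langle X^{\mr},\del\rangle}
\newcommand{\Yd}{\langle Y^{\mr},\del\rangle}
\newcommand{\Zd}{\langle Z^{\mr},\del\rangle}
\newcommand{\Yr}{\langle Y^{\mr},\rho\rangle}
\newcommand{\TAC}{\mathbf{T}^{n+2}_{(A,C)}}
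\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\uas}{^{\ast}}
\newcommand{\sas}{_{\ast}}
\newcommand{\co}{\colon}
\newcommand{\xr}{\xrightarrow}
\newcommand{\ext}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}

\begin{document}

\title[$n$-cluster tilting subcategories are $n$-exangulated]
{A short proof that $n$-cluster tilting subcategories are $n$-exangulated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herschend-Liu-Nakaoka showed that, under two conditions, an $n$-cluster tilting
subcategory of an extriangulated category with enough projectives and injectives is
$n$-exangulated. We give a short proof of their theorem, with the same hypotheses and
the same description of the distinguished $n$-exangles. It rests on a completion
property: once $n-1$ conflations have been built from approximations, the missing first
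one exists and its middle term lies in the subcategory automatically. This gives both
the existence of realizations and their invariance under homotopy equivalence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the higher Auslander-Reiten theory of Iyama \cite{I}, homological algebra is carried
out inside an $n$-cluster tilting subcategory, by means of sequences with $n+2$ terms.
Jasso proved that such a subcategory of an exact category is $n$-exact
\cite[Theorem 4.14]{J}. Geiss-Keller-Oppermann proved that such a subcategory of a
triangulated category is $(n+2)$-angulated, provided that it is stable under the $n$-th
shift \cite[Theorem 1]{GKO}.

Herschend-Liu-Nakaoka introduced $n$-exangulated categories in order to treat these
situations together. They start from an extriangulated category $\CEs$ in the sense of
\cite{NP}, with enough projectives and injectives, and an $n$-cluster tilting
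subcategory $\T\subseteq\C$. Their theorem says that under Conditions~\ref{CondWIC} and
\ref{CondNice} below, the complexes in $\T$ obtained by splicing $n$ conflations make
$\T$ an $n$-exangulated category (\cite[Theorem 5.39]{HLN}, published as
\cite[Theorem 3.41]{HLN2}). We know of no other proof in this generality.
Mochizuki-Nakaoka \cite{MN} have recently obtained a counterpart for exact
dg-categories, where an enhancement is part of the data.

The purpose of this note is to give a simpler proof (see Theorem~\ref{ThmMain}). The
argument of \cite{HLN} contains three long constructions. The first realizes a given
$n$-extension, by iterating the octahedral axiom while keeping track of a second family
of conflations \cite[Lemma 5.29, Proposition 5.30]{HLN}. The second transports a splice
along a homotopy equivalence, by an induction on six-tuples of objects, morphisms and
extensions \cite[Proposition 5.37]{HLN}. We replace both by one short statement
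(Proposition~\ref{PropComplete}): {\it any} $n-1$ conflations with the obvious
approximation properties can be completed to a splice representing the given extension.
Since the approximations are arbitrary, we may either choose them freely, which gives
existence, or read them off from a given complex, which gives homotopy invariance. The
third construction produces good lifts \cite[Corollary 5.35]{HLN}. We replace it by an
induction on the length, in which only the first two conflations are touched
(Proposition~\ref{PropCone}). The intermediate objects are the same as in \cite{HLN}, but
here they are the output of the octahedral axiom, so they need not be constructed
beforehand and identified afterwards.

The other ingredients are adapted from earlier work. We describe higher extensions as
tensor powers of $\E$, an idea due to Gorsky-Nakaoka-Palu \cite[Section 3]{GNP}, which
makes the cup product associative and self-dual by definition. The arguments for
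exactness, for lifts and for composition of deflations are condensed forms of
\cite[Propositions 5.25, 5.28, 5.32, 5.33]{HLN}. We include proofs of all of these. The
only results quoted without proof are the basic properties of extriangulated categories
in Fact~\ref{FactET}.

Section~\ref{section_Def} recalls the definitions and contains one lemma on complexes.
Section~\ref{section_Ext} deals with higher extensions and mapping cones, with no
reference to cluster tilting. The theorem is proved in Section~\ref{section_nCT}.

\section{Extriangulated and $n$-exangulated categories}\label{section_Def}

\subsection{Extriangulated categories}

We fix a positive integer $n$ and an extriangulated category $\CEs$. For
$\del\in\E(C,A)$ we write $a\sas\del=\E(C,a)(\del)$ and $c\uas\del=\E(c,A)(\del)$. A
conflation together with an extension which it realizes is called an
{\it $\sfr$-triangle}, and is written $A\to B\to C\ext{\del}$.

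\begin{fact}\label{FactET}
The following statements and their duals hold.
\begin{enumerate}
\item (\cite[Corollary 3.12]{NP}) An $\sfr$-triangle $A\to B\to C\ext{\del}$ induces an
exact sequence
\[ \C(-,A)\to\C(-,B)\to\C(-,C)\xr{g\mapsto g\uas\del}\E(-,A)\to\E(-,B)\to\E(-,C). \]
\item (Axiom (ET2) of \cite{NP}) Split sequences realize $0$, and $\sfr$-triangles are
closed under direct sums and under isomorphisms of the middle term. Given
$\sfr$-triangles $A\xr{m}X\xr{e}C\ext{\del}$ and $B\xr{s}Y\xr{t}D\ext{\rho}$ and
morphisms $a,c$ with $a\sas\del=c\uas\rho$, there is $f\co X\to Y$ with $fm=sa$ and
$tf=ce$.
\item (Axiom (ET4) of \cite{NP}) Given $\sfr$-triangles $A\xr{f}B\xr{f'}D\ext{\del}$ and
$B\xr{g}C\xr{g'}F\ext{\del'}$, there are $\sfr$-triangles
\[ A\xr{gf}C\xr{h}L\ext{\partial}\quad\text{and}\quad D\xr{u}L\xr{v}F\ext{f'\sas\del'} \]
with $hg=uf'$, $vh=g'$ and $u\uas\partial=\del$. In particular, $\sfr$-inflations are
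closed under composition.
\item (Dual of \cite[Proposition 1.20]{LN}) Given $\ell\co M\to N$ and $\sfr$-triangles
$A\xr{m}X\xr{e}M\ext{\ell\uas\rho}$ and $A\xr{s}Y\xr{t}N\ext{\rho}$, there is
$f\co X\to Y$ with $fm=s$ and $tf=\ell e$ such that
\[ X\xr{\col{-e}{f}}M\oplus Y\xr{[\ell\ \ t]}N\ext{m\sas\rho} \]
is an $\sfr$-triangle.
\end{enumerate}
\end{fact}

\subsection{$n$-exangulated categories}

In this subsection $\T$ is any additive category and
$\F\co\T\op\times\T\to\mathit{Ab}$ is a biadditive functor. Complexes in $\T$ are
concentrated in degrees $0,\ldots,n+1$. The definitions come from
\cite[Section 2]{HLN}.

\begin{dfn}\label{DefComplex}
\begin{enumerate}
\item The category $\TAC$ has as objects the complexes with $X^0=A$ and $X^{n+1}=C$,
and as morphisms the chain maps with $f^0=1_A$ and $f^{n+1}=1_C$. We write $[X^{\mr}]$
for the isomorphism class of $X^{\mr}$ in the quotient of $\TAC$ by chain homotopy.
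\item A pair $\Xd$ with $\del\in\F(X^{n+1},X^0)$ is an {\it $n$-exangle} if, for every
$T\in\T$, both of the following sequences are exact.
\begin{gather*}
\T(T,X^0)\to\cdots\to\T(T,X^{n+1})\xr{g\mapsto g\uas\del}\F(T,X^0),\\
\T(X^{n+1},T)\to\cdots\to\T(X^0,T)\xr{g\mapsto g\sas\del}\F(X^{n+1},T).
\end{gather*}
\item The {\it mapping cone} $M_f^{\mr}$ of a chain map $f^{\mr}\co X^{\mr}\to Y^{\mr}$
with $f^0=1$ is the complex
$X^1\to X^2\oplus Y^1\to\cdots\to X^{n+1}\oplus Y^n\to Y^{n+1}$ with differentials
\[ \begin{bmatrix}-d_X^1\\ f^1\end{bmatrix},\qquad
\begin{bmatrix}-d_X^{i+1}&0\\ f^{i+1}&d_Y^i\end{bmatrix}\ \ (1\le i\le n-1),\qquad
\begin{bmatrix}f^{n+1}&d_Y^n\end{bmatrix}. \]
\end{enumerate}
\end{dfn}

\begin{dfn}\label{DefEA}
Let $\tfr$ assign to each $\del\in\F(C,A)$ a class $\tfr(\del)=[X^{\mr}]$ with
$X^{\mr}\in\TAC$. For every representative $X^{\mr}$ of this class, we call $\Xd$
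{\it distinguished}, $d_X^0$ a {\it $\tfr$-inflation} and $d_X^n$ a
{\it $\tfr$-deflation}. The triplet $(\T,\F,\tfr)$ is {\it $n$-exangulated} if the
following hold.
\begin{itemize}
\item[(R0)] If $\Xd$ and $\Yr$ are distinguished and $a\sas\del=c\uas\rho$, then there
is a chain map $f^{\mr}\co X^{\mr}\to Y^{\mr}$ with $f^0=a$ and $f^{n+1}=c$.
\item[(R1)] Distinguished pairs are $n$-exangles.
\item[(R2)] For every $A\in\T$, the complexes $A\xr{1}A\to0\to\cdots\to0$ and
$0\to\cdots\to0\to A\xr{1}A$, paired with $0$, are distinguished.
\item[(EA1)] The $\tfr$-inflations are closed under composition, and so are the
$\tfr$-deflations.
\item[(EA2)] If $a=1$ in (R0), then $f^{\mr}$ can be chosen so that
$\langle M_f^{\mr},(d_X^0)\sas\rho\rangle$ is distinguished.
\item[(EA2$\op$)] The dual of (EA2) holds.
\end{itemize}
\end{dfn}

Call a complex $X^{\mr}$ {\it $\T$-exact} if $\T(T,X^{\mr})$ is exact in degrees
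$1,\ldots,n$ for every $T\in\T$. This depends only on $[X^{\mr}]$. Say that $X^{\mr}$
and $Y^{\mr}$ {\it have the same tail} if $X^i=Y^i$ and $d_X^i=d_Y^i$ for all $i\ge2$.
The next lemma uses the familiar square-zero argument for morphisms of triangles. For its
first part, compare \cite[Proposition 2.21]{HLN}.

\begin{lem}\label{LemTail}
Let $X^{\mr},Y^{\mr}\in\TAC$ be $\T$-exact, and suppose that there are morphisms
$f^{\mr}\co X^{\mr}\to Y^{\mr}$ and $g^{\mr}\co Y^{\mr}\to X^{\mr}$ in $\TAC$.
\begin{enumerate}
\item We have $[X^{\mr}]=[Y^{\mr}]$.
\item If $X^{\mr}$ and $Y^{\mr}$ have the same tail, then there is an isomorphism
$X^{\mr}\to Y^{\mr}$ of the form $(1,h,1,\ldots,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a chain map {\it reduced} if it has the form $(1,h,1,\ldots,1)$. We make two
observations.

First, a morphism $p^{\mr}$ in $\TAC$ between $\T$-exact complexes with the same tail is
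homotopic to a reduced one. Indeed, let $2\le i\le n$ and suppose that $p^j=1$ for
$j>i$. Then $d^i(p^i-1)=0$, so $p^i-1=d^{i-1}\varphi$ for some $\varphi$. Subtracting
the null-homotopic map defined by $\varphi$ turns $p^i$ into $1$, and changes no other
component except $p^{i-1}$. Do this for $i=n,\ldots,2$.

Second, a reduced endomorphism $(1,1+z,1,\ldots,1)$ of a $\T$-exact complex is
invertible. Indeed, $zd^0=0$ and $d^1z=0$. The latter gives $z=d^0\varphi$ for some
$\varphi$, and so $z^2=zd^0\varphi=0$.

Hence $g^{\mr}f^{\mr}$ and $f^{\mr}g^{\mr}$ are homotopic to automorphisms, which gives
(1). In (2) we may take $f^{\mr}$ and $g^{\mr}$ to be reduced, and then both composites
are automorphisms.
\end{proof}

\section{Higher extensions and splices}\label{section_Ext}

From now on $\CEs$ has enough projectives and injectives. Thus for each $A\in\C$ we may
fix $\sfr$-triangles
\[ A\to I\to\Sigma A\ext{\iota^A}\quad\text{and}\quad\Omega A\to P\to A\ext{\omega_A} \]
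with $\E(-,I)=0$ and $\E(P,-)=0$.

\subsection{The cup product}

\begin{dfn}[cf.\ {\cite[Section 3]{GNP}}]\label{DefCup}
For $i\ge1$, let $\E^i(C,A)$ be the abelian group generated by the symbols
\[ \del_1\cup\cdots\cup\del_i,\qquad\del_k\in\E(M^k,M^{k-1}), \]
where $M^0=A$, $M^i=C$ and the other $M^k\in\C$ are arbitrary. The relations are
additivity in each factor, and
\begin{equation}\label{Balance}
\cdots\cup x\uas\del\cup\theta\cup\cdots=\cdots\cup\del\cup x\sas\theta\cup\cdots
\end{equation}
for morphisms $x$ of $\C$. We let $a\sas$ act on the first factor and $c\uas$ on the
last. Concatenation defines the {\it cup product}
$\E^i(M,A)\times\E^j(C,M)\to\E^{i+j}(C,A)$. We also put $\E^0(C,A)=\C(C,A)$, with
$a\cup\del=a\sas\del$ and $\del\cup c=c\uas\del$.
\end{dfn}

The product is associative, $\E^1=\E$, and the definition is self-dual. If $\C$ is
large, one forms these groups in a larger universe. By the next proposition they are
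isomorphic to values of $\E$.

\begin{prop}\label{PropSigma}
For $i\ge1$, the maps
\[ \iota^A\cup-\co\E^i(C,\Sigma A)\to\E^{i+1}(C,A),\qquad
-\cup\omega_C\co\E^i(\Omega C,A)\to\E^{i+1}(C,A) \]
are bijective. For $i=0$ they are surjective.
\end{prop}
\begin{proof}
By duality we consider only the first map. By Fact~\ref{FactET}\,(1), each
$\del_1\in\E(M,A)$ equals $d\uas\iota^A$ for some $d\co M\to\Sigma A$. This is the case
$i=0$. The morphism $d$ is unique up to morphisms factoring through $I$, so
$d\sas\del_2$ depends only on $\del_1$ and $\del_2$. The rule
\[ \del_1\cup\del_2\cup\cdots\cup\del_{i+1}\mapsto d\sas\del_2\cup\cdots\cup\del_{i+1} \]
respects the defining relations, since $x\uas\del_1=(dx)\uas\iota^A$. By
\eqref{Balance} it is inverse to $\iota^A\cup-$.
\end{proof}

\begin{rem}\label{RemCompare}
Put $\iota^A_0=1_A$ and
$\iota^A_i=\iota^A\cup\iota^{\Sigma A}\cup\cdots\cup\iota^{\Sigma^{i-1}A}$. By
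Proposition~\ref{PropSigma} we have isomorphisms
\begin{equation}\label{IsoSigma}
\iota^A_{i-1}\cup-\co\E(C,\Sigma^{i-1}A)\xr{\ \cong\ }\E^i(C,A).
\end{equation}
In \cite[Definitions 5.4, 5.12]{HLN} the left-hand side is taken as the definition.
There a morphism $a\co A\to A'$ acts by $(\Sigma^{i-1}a)\sas$, where $\Sigma a$ is any
morphism with $a\sas\iota^A=(\Sigma a)\uas\iota^{A'}$. The product of
$\del=d\uas\iota^{\Sigma^{i-1}A}\in\E(M,\Sigma^{i-1}A)$ and
$\theta\in\E(C,\Sigma^{j-1}M)$ is defined to be $(\Sigma^{j-1}d)\sas\theta$. Now
\eqref{Balance} gives $a\sas\iota^A_k=(\Sigma^ka)\uas\iota^{A'}_k$ for all $k$. Hence
\eqref{IsoSigma} is natural, and
\[ (\iota^A_{i-1}\cup\del)\cup(\iota^M_{j-1}\cup\theta)
=\iota^A_i\cup d\sas\iota^M_{j-1}\cup\theta
=\iota^A_{i+j-1}\cup(\Sigma^{j-1}d)\sas\theta. \]
So \eqref{IsoSigma} identifies our bifunctors and cup products with those of \cite{HLN}.
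\end{rem}

\begin{prop}[cf.\ {\cite[Proposition 5.2]{LN}}]\label{PropLES}
For any $\sfr$-triangle $A\to B\to C\ext{\del}$, any $W\in\C$ and any $i\ge0$, the
sequence
\[ \E^i(W,A)\to\E^i(W,B)\to\E^i(W,C)\xr{\del\cup-}\E^{i+1}(W,A)\to\E^{i+1}(W,B) \]
is exact. The dual statement holds for $\E^i(-,W)$ and $-\cup\del$.
\end{prop}
\begin{proof}
We use induction on $i$, starting from Fact~\ref{FactET}\,(1). The maps $-\cup\omega_W$
form a morphism from the sequence for $(i-1,\Omega W)$ to the sequence for $(i,W)$. For
$i\ge2$ it is an isomorphism. For $i=1$ it is surjective on all terms and bijective on
the last two, which gives exactness at the third and fourth terms. Exactness at
$\E(W,B)$ is part of Fact~\ref{FactET}\,(1).
\end{proof}

\subsection{Splices and their mapping cones}

\begin{dfn}\label{DefSplice}
A {\it splice} of length $r$ from $M^0$ to $M^r$ is a sequence of $\sfr$-triangles
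\begin{equation}\label{SpX}
M^{i-1}\xr{m^i}X^i\xr{e^i}M^i\ext{\del_i}\qquad(1\le i\le r).
\end{equation}
Its {\it class} is $\del_1\cup\cdots\cup\del_r\in\E^r(M^r,M^0)$, understood as an
identity morphism if $r=0$. Its {\it complex} $X^{\mr}$ has end terms $X^0=M^0$ and
$X^{r+1}=M^r$ and differentials $d_X^i=m^{i+1}e^i$, where $e^0$ and $m^{r+1}$ are
identities.

A {\it ladder} from \eqref{SpX} to a second splice
\begin{equation}\label{SpY}
N^{i-1}\xr{s^i}Y^i\xr{t^i}N^i\ext{\rho_i}\qquad(1\le i\le r)
\end{equation}
consists of morphisms $\ell^i\co M^i\to N^i$ for $0\le i\le r$ such that
$(\ell^{i-1})\sas\del_i=(\ell^i)\uas\rho_i$ for $1\le i\le r$. A {\it filling} of the
ladder consists of morphisms $f^i\co X^i\to Y^i$ for $1\le i\le r$ with
$f^im^i=s^i\ell^{i-1}$ and $t^if^i=\ell^ie^i$.
\end{dfn}

Every ladder has a filling by Fact~\ref{FactET}\,(2), and every filling gives a chain
map $f^{\mr}=(\ell^0,f^1,\ldots,f^r,\ell^r)\co X^{\mr}\to Y^{\mr}$.

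\begin{prop}\label{PropCone}
Let $r\ge1$. Any ladder from \eqref{SpX} to \eqref{SpY} with $\ell^0=1$ has a filling
such that $M_f^{\mr}$ is the complex of a splice of class
$(m^1)\sas(\rho_1\cup\cdots\cup\rho_r)$.
\end{prop}
\begin{proof}
Since $\del_1=(\ell^1)\uas\rho_1$, Fact~\ref{FactET}\,(4) gives $f^1$ with $f^1m^1=s^1$
and $t^1f^1=\ell^1e^1$, such that the top row of the diagram below realizes
$(m^1)\sas\rho_1$. This settles the case $r=1$.

Let $r\ge2$. The middle column below is the direct sum of the second $\sfr$-triangle of
\eqref{SpX} and $Y^1\xr{1}Y^1\to0$, so it realizes $\col{1}{0}\sas\del_2$. We apply
Fact~\ref{FactET}\,(3) to this row and this column.
\[
\xymatrix@C=5em{
X^1\ar[r]^-{\col{-e^1}{f^1}}\ar@{=}[d]
 & M^1\oplus Y^1\ar[r]^-{[\ell^1\ \ t^1]}\ar[d]^{m^2\oplus1} & N^1\ar[d]^{u}\\
X^1\ar[r]_-{\col{-d_X^1}{f^1}}
 & X^2\oplus Y^1\ar[r]^-{[x\ \ ut^1]}\ar[d]^{[e^2\ \ 0]} & L\ar[d]^{v}\\
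 & M^2\ar@{=}[r] & M^2
}
\]
The diagram commutes, so $xm^2=u\ell^1$ and $vx=e^2$. The middle row realizes an
extension $\partial$ with $u\uas\partial=(m^1)\sas\rho_1$. The right column realizes
$(\ell^1)\sas\del_2=(\ell^2)\uas\rho_2$.

Replace the first two $\sfr$-triangles of \eqref{SpX} by the right column, and delete
the first $\sfr$-triangle of \eqref{SpY}. We obtain two splices of length $r-1$, joined
by the ladder $(1_{N^1},\ell^2,\ldots,\ell^r)$. By induction this ladder has a filling
$(y,f^3,\ldots,f^r)$ whose mapping cone
\begin{equation}\label{ShortCone}
L\xr{\col{-m^3v}{y}}X^3\oplus Y^2\to\cdots\to Y^{r+1}
\end{equation}
is the complex of a splice of class $u\sas(\rho_2\cup\cdots\cup\rho_r)$. Here $yu=s^2$
and $t^2y=\ell^2v$. Thus $f^2=yx$ satisfies $f^2m^2=s^2\ell^1$ and $t^2f^2=\ell^2e^2$,
and $(f^1,\ldots,f^r)$ fills the original ladder.

Now put the middle row of the diagram in front of the splice for \eqref{ShortCone}.
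Since $vu=0$, we have
\[ \begin{bmatrix}-m^3v\\ y\end{bmatrix}\begin{bmatrix}x&ut^1\end{bmatrix}
=\begin{bmatrix}-d_X^2&0\\ f^2&d_Y^1\end{bmatrix}, \]
so the complex of the resulting splice is $M_f^{\mr}$. Its class is
\[ \partial\cup u\sas(\rho_2\cup\cdots\cup\rho_r)
=u\uas\partial\cup\rho_2\cup\cdots\cup\rho_r
=(m^1)\sas(\rho_1\cup\cdots\cup\rho_r).\qedhere \]
\end{proof}

\section{The $n$-exangulated structure of an $n$-cluster tilting subcategory}
\label{section_nCT}

\subsection{The setting}

\begin{dfn}
A full additive subcategory $\T\subseteq\C$ is {\it $n$-cluster tilting} if it is
functorially finite and
\begin{align*}
\T&=\{M\in\C\mid\E^k(\T,M)=0\text{ for }1\le k\le n-1\}\\
&=\{M\in\C\mid\E^k(M,\T)=0\text{ for }1\le k\le n-1\}.
\end{align*}
A morphism $m$ of $\C$ is {\it $\T$-monic} if $\C(T,m)$ is injective for all $T\in\T$.
The dual notion is {\it $\T$-epic}.
\end{dfn}

In this section $\T$ is an $n$-cluster tilting subcategory, and we assume the following
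two conditions. They are \cite[Conditions 5.23 and 5.21]{HLN}.

\begin{cond}\label{CondWIC}
Whenever a composite $gf$ is an $\sfr$-inflation, $f$ is an $\sfr$-inflation. Whenever
$gf$ is an $\sfr$-deflation, $g$ is an $\sfr$-deflation.
\end{cond}

\begin{cond}\label{CondNice}
Each $N\in\C$ with $\E^{n-1}(\T,N)=0$ admits a conflation $D\xr{q}P\to N$ with $P$
projective and $q$ $\T$-monic. Each $N\in\C$ with $\E^{n-1}(N,\T)=0$ admits a conflation
$N\to I\xr{j}S$ with $I$ injective and $j$ $\T$-epic.
\end{cond}

These hypotheses are self-dual. Note that every right $\T$-approximation $X\to M$ is an
$\sfr$-deflation. Indeed, projectives lie in $\T$, so an $\sfr$-deflation from a
projective to $M$ factors through the approximation, and Condition~\ref{CondWIC} applies.

\begin{dfn}
A splice \eqref{SpX} is a {\it $\T$-splice} if $X^1,\ldots,X^r\in\T$. As in
\cite[Definition 5.27]{HLN}, a pair $\Xd$ is called {\it $\sfr$-decomposable} if it
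consists of the complex and the class of a $\T$-splice of length $n$ between objects of
$\T$.
\end{dfn}

All dimension shifting below is done by the following lemma.

\begin{lem}\label{LemShift}
Let $\pi\in\E^r(N,M)$ be the class of a $\T$-splice, and let $T\in\T$. The maps
\[ \pi\cup-\co\E^k(T,N)\to\E^{k+r}(T,M),\qquad-\cup\pi\co\E^k(M,T)\to\E^{k+r}(N,T) \]
are surjective if $k\ge0$ and $k+r\le n-1$, and injective if $k\ge1$ and $k+r\le n$.
\end{lem}
\begin{proof}
For $r=1$, use Proposition~\ref{PropLES} and the vanishing of $\E^j(\T,\T)$ for
$1\le j\le n-1$. The general case follows by composition.
\end{proof}

\begin{lem}\label{LemMonic}
If \eqref{SpX} is a $\T$-splice with $1\le r\le n-1$ and $M^r\in\T$, then $m^1$ is
$\T$-monic.
\end{lem}
\begin{proof}
For $T\in\T$, the group $\E^{n-1}(T,M^1)$ is a quotient of $\E^{n-r}(T,M^r)=0$ by
Lemma~\ref{LemShift}. So Condition~\ref{CondNice} gives an $\sfr$-triangle
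$D\xr{q}P\to M^1\ext{\omega}$ with $P$ projective and $q$ $\T$-monic. As
$\E(P,M^0)=0$, we have $\del_1=a\sas\omega$ for some $a\co D\to M^0$. The dual of
Fact~\ref{FactET}\,(4) gives a conflation
\[ D\xr{\col{a}{q}}M^0\oplus P\xr{[-m^1\ \ g]}X^1. \]
If $z\co T\to M^0$ satisfies $m^1z=0$, then $\col{z}{0}=\col{a}{q}w$ for some
$w\co T\to D$. Now $qw=0$ forces $w=0$, and hence $z=0$.
\end{proof}

\subsection{Exactness and lifts}

\begin{prop}\label{PropExangle}
Every $\sfr$-decomposable pair $\Xd$ is an $n$-exangle for $(\T,\E^n)$.
\end{prop}
\begin{proof}
Let $\Xd$ come from the $\T$-splice \eqref{SpX} from $A$ to $C$, and let $T\in\T$. By
duality we check only the first sequence in Definition~\ref{DefComplex}\,(2). By
Lemma~\ref{LemShift}, the map
\begin{equation}\label{Embed}
\del_1\cup\cdots\cup\del_j\cup-\co\E(T,M^j)\to\E^{j+1}(T,A)
\end{equation}
is injective for $0\le j\le n-1$. Hence $\E(T,M^j)=0$ for $0\le j\le n-2$, and so
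$\C(T,e^0),\ldots,\C(T,e^{n-1})$ are surjective. The maps
$\C(T,m^2),\ldots,\C(T,m^{n+1})$ are injective by Lemma~\ref{LemMonic}. Thus for
$1\le i\le n$,
\[ \operatorname{Ker}\C(T,d_X^i)=\operatorname{Ker}\C(T,e^i)
=\operatorname{Im}\C(T,m^i)=\operatorname{Im}\C(T,d_X^{i-1}). \]
Finally, let $g\co T\to C$. By \eqref{Embed} for $j=n-1$, the equation $g\uas\del=0$ is
equivalent to $g\uas\del_n=0$, which means that $g$ factors through $e^n=d_X^n$.
\end{proof}

\begin{prop}\label{PropLadder}
Let \eqref{SpX} and \eqref{SpY} be $\T$-splices of length $n$ between objects of $\T$,
with classes $\del$ and $\rho$. If $a\sas\del=c\uas\rho$, then there is a ladder with
$\ell^0=a$ and $\ell^n=c$. In particular, there is a chain map
$f^{\mr}\co X^{\mr}\to Y^{\mr}$ with $f^0=a$ and $f^{n+1}=c$.
\end{prop}
\begin{proof}
Write $\del_{>i}=\del_{i+1}\cup\cdots\cup\del_n$, and similarly for $\rho$. Starting
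from $\ell^0=a$, we construct $\ell^1,\ldots,\ell^{n-1}$ so that, besides the ladder
equations,
\begin{equation}\label{Invariant}
(\ell^i)\sas\del_{>i}=c\uas\rho_{>i}.
\end{equation}
For $i=0$ this is the hypothesis, and for $i=n-1$ it is the last ladder equation.

Let $1\le i\le n-1$ and put $\theta=(\ell^{i-1})\sas\del_i$. Equation \eqref{Invariant}
for $i-1$ reads
\[ \theta\cup\del_{>i}=\rho_i\cup c\uas\rho_{>i}. \]
Applying $(s^i)\sas$ kills the right-hand side, so $(s^i)\sas\theta\in\E(M^i,Y^i)$ is
zero by Lemma~\ref{LemShift}. Hence $\theta=(\ell^i)\uas\rho_i$ for some $\ell^i$. The
left-hand side now equals $\rho_i\cup(\ell^i)\sas\del_{>i}$. Since $M^n\in\T$,
Lemma~\ref{LemShift} allows us to cancel $\rho_i$, which gives \eqref{Invariant} for $i$.
\end{proof}

\subsection{Completion of splices}

The next proposition is the main step. The $\sfr$-triangles in it are numbered from $2$,
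because the first one is still to be found.

\begin{prop}\label{PropComplete}
Let $n\ge2$, let $A,C\in\T$ and $\del\in\E^n(C,A)$. Suppose that
\[ M^{i-1}\xr{m^i}X^i\xr{e^i}M^i\ext{\del_i}\qquad(2\le i\le n) \]
is a $\T$-splice with $M^n=C$ which has the following properties.
\begin{itemize}
\item[{\rm (a)}] A morphism $g\co T\to C$ with $T\in\T$ factors through $e^n$ if and
only if $g\uas\del=0$.
\item[{\rm (b)}] $e^i$ is a right $\T$-approximation for $2\le i\le n-1$.
\end{itemize}
Then there is an $\sfr$-triangle $A\to X^1\to M^1\ext{\del_1}$ with $X^1\in\T$ and
$\del=\del_1\cup\cdots\cup\del_n$.
\end{prop}
\begin{proof}
By (a) we have $(e^n)\uas\del=0$, so $\del=\varepsilon\cup\del_n$ for some
$\varepsilon\in\E^{n-1}(M^{n-1},A)$ by Proposition~\ref{PropLES}. By
Lemma~\ref{LemShift}, $\varepsilon=\del_1\cup\cdots\cup\del_{n-1}$ for some
$\del_1\in\E(M^1,A)$. Realize $\del_1$ by $A\to X^1\to M^1$.

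It remains to prove $\E^k(T,X^1)=0$ for $T\in\T$ and $1\le k\le n-1$. In view of the
exact sequence
\[ 0=\E^k(T,A)\to\E^k(T,X^1)\to\E^k(T,M^1)\xr{\del_1\cup-}\E^{k+1}(T,A), \]
we must show that $\del_1\cup\eta=0$ implies $\eta=0$. By Lemma~\ref{LemShift}, we can
write
\[ \eta=g\uas(\del_2\cup\cdots\cup\del_{k+1}) \]
for some $g\co T\to M^{k+1}$. This $g$ factors through $e^{k+1}$. For $k<n-1$ this is
(b). For $k=n-1$ it follows from (a), because $g\uas\del=\del_1\cup\eta=0$. Hence
$g\uas\del_{k+1}=0$, and so $\eta=0$.
\end{proof}

\begin{cor}\label{CorExist}
For any $A,C\in\T$ and $\del\in\E^n(C,A)$, there is an $\sfr$-decomposable pair $\Xd$.
\end{cor}
\begin{proof}
For $n=1$ we have $\T=\C$, and any realization of $\del$ will do. Let $n\ge2$. Let
$\theta$ correspond to $\del$ under \eqref{IsoSigma}, and realize it by
$\Sigma^{n-1}A\to B\xr{b}C$. Then $g\uas\del=0$ if and only if $g\uas\theta=0$, that is,
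if and only if $g$ factors through $b$. So the composite $e^n$ of a right
$\T$-approximation $X^n\to B$ with $b$ is an $\sfr$-deflation satisfying (a). Complete
it to an $\sfr$-triangle, continue to the left with right $\T$-approximations
$e^{n-1},\ldots,e^2$, and apply Proposition~\ref{PropComplete}.
\end{proof}

\begin{cor}\label{CorInvariant}
Let $\Xd$ be $\sfr$-decomposable, with $X^{\mr}\in\TAC$. For any $Y^{\mr}\in\TAC$, the
pair $\Yd$ is $\sfr$-decomposable if and only if $[Y^{\mr}]=[X^{\mr}]$.
\end{cor}
\begin{proof}
The `only if' part follows from Propositions~\ref{PropExangle} and \ref{PropLadder} and
Lemma~\ref{LemTail}\,(1).

Suppose that $[Y^{\mr}]=[X^{\mr}]$, so that $Y^{\mr}$ is $\T$-exact. We first find an
$\sfr$-decomposable pair $\Zd$ such that $Z^{\mr}$ and $Y^{\mr}$ have the same tail. For
$n=1$, take $Z^{\mr}=X^{\mr}$. For $n\ge2$, by Proposition~\ref{PropComplete} it is
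enough to construct $\sfr$-triangles
\[ N^{i-1}\xr{s^i}Y^i\xr{t^i}N^i\dashrightarrow\qquad(i=n,\ldots,2) \]
which satisfy (a), (b) and $d_Y^i=s^{i+1}t^i$, where $N^n=C$ and $s^{n+1}=1_C$.

The morphisms $d_X^n$ and $d_Y^n$ factor through each other. Hence $t^n=d_Y^n$ is an
$\sfr$-deflation by Condition~\ref{CondWIC}, and it satisfies (a) by
Proposition~\ref{PropExangle}. Suppose that the $\sfr$-triangles with indices
$n,\ldots,i$ have been found, where $i\ge3$. By Lemma~\ref{LemMonic}, $s^i$ and
$s^{i+1}$ are $\T$-monic. So for $T\in\T$, the map $\C(T,s^i)$ identifies
$\C(T,N^{i-1})$ with
\[ \operatorname{Ker}\C(T,t^i)=\operatorname{Ker}\C(T,d_Y^i)
=\operatorname{Im}\C(T,d_Y^{i-1}). \]
It follows that $d_Y^{i-1}=s^it^{i-1}$ for a right $\T$-approximation
$t^{i-1}\co Y^{i-1}\to N^{i-1}$. This is an $\sfr$-deflation, and gives the next
$\sfr$-triangle.

Thus $Z^{\mr}$ exists. By the `only if' part, $[Z^{\mr}]=[X^{\mr}]=[Y^{\mr}]$. So
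Lemma~\ref{LemTail}\,(2) gives an isomorphism $(1,h,1,\ldots,1)\co Z^{\mr}\to Y^{\mr}$.
In the splice for $\Zd$, replace the middle term of the first $\sfr$-triangle by $Y^1$
along $h$. The result is a $\T$-splice with complex $Y^{\mr}$ and class $\del$.
\end{proof}

\subsection{Verification of the axioms}

We can now prove the theorem of Herschend-Liu-Nakaoka.

\begin{thm}\label{ThmMain}
Let $\CEs$ be an extriangulated category with enough projectives and injectives which
satisfies Condition~\ref{CondWIC}, and let $\T\subseteq\C$ be an $n$-cluster tilting
subcategory which satisfies Condition~\ref{CondNice}. For $A,C\in\T$ and
$\del\in\E^n(C,A)$, put $\sfr^n(\del)=[X^{\mr}]$, where $\Xd$ is any $\sfr$-decomposable
pair.

Then $\sfr^n$ is well-defined, and $(\T,\E^n,\sfr^n)$ is an $n$-exangulated category.
Its distinguished $n$-exangles are exactly the $\sfr$-decomposable pairs.
\end{thm}
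\begin{proof}
By Corollaries~\ref{CorExist} and \ref{CorInvariant}, $\sfr^n$ is well-defined, and a
pair is distinguished if and only if it is $\sfr$-decomposable. Thus (R0) is
Proposition~\ref{PropLadder} and (R1) is Proposition~\ref{PropExangle}. The complexes in
(R2) come from splices of split $\sfr$-triangles. For (EA2), take the ladder of
Proposition~\ref{PropLadder} and fill it by Proposition~\ref{PropCone}. All terms of
$M_f^{\mr}$ lie in $\T$, so $\langle M_f^{\mr},(d_X^0)\sas\rho\rangle$ is
$\sfr$-decomposable. Since the hypotheses and the notion of $\sfr$-decomposability are
self-dual, (EA2$\op$) holds as well.

For (EA1), by duality and Fact~\ref{FactET}\,(3) it suffices to show that the
$\sfr^n$-deflations are exactly the $\sfr$-deflations between objects of $\T$. Every
$\sfr^n$-deflation is the last morphism of a splice, hence an $\sfr$-deflation.
Conversely, let $e^n\co X^n\to M^n$ be an $\sfr$-deflation between objects of $\T$.
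Extend it to a $\T$-splice \eqref{SpX} of length $n$ in which $e^{n-1},\ldots,e^1$ are
right $\T$-approximations. Let $T\in\T$ and $1\le k\le n-1$. By Lemma~\ref{LemShift},
every element of $\E^k(T,M^0)$ has the form $g\uas(\del_1\cup\cdots\cup\del_k)$ with
$g\co T\to M^k$. It is zero because $g$ factors through $e^k$. Hence $M^0\in\T$, and
$e^n$ is an $\sfr^n$-deflation.
\end{proof}

\end{document}
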